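# How Long Can a Reputation Last?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under imperfect monitoring, a patient player profits from a reputation (Fudenberg and Levine, 1992) but eventually loses it (Cripps, Mailath, and Samuelson, 2004). We determine how long he can keep it. In every equilibrium the reputation *collapses* to $\exp(-\kappa/(1-\delta))$ within $O(1/(1-\delta))$ periods, where $\delta$ is the discount factor. The loss therefore occurs while payoffs still matter, however patient the player is. The bound is attained in the product-choice game. We also derive the exact limiting probability with which the loss can be postponed, and we show that reputations decay exponentially in the long run.

> *Reputation is an idle and most false imposition; oft got without merit, and lost without deserving.*
> — Shakespeare, *Othello*, II.iii

## 1. Introduction

The theory of reputation under imperfect monitoring rests on two theorems. Fudenberg and Levine (1992) show that a patient player who might be committed to an action earns at least approximately his commitment payoff. Cripps, Mailath, and Samuelson (2004), henceforth CMS, show that if he is not in fact committed, his opponents eventually find out. The first theorem sends $\delta$ to one. The second fixes $\delta$ and sends time to infinity.

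This leaves open how the date of discovery compares with the player's horizon $1/(1-\delta)$. If discovery can be pushed far beyond that horizon, impermanence is a fact about dates that carry no weight in payoffs. We show that it cannot be.

Think of a seller who chooses effort each period, and of buyers who see only noisy reviews. Some sellers always work hard. An opportunistic seller can copy them, and while buyers expect him to do so, reviews reveal nothing about his type. A more patient seller is easier to discipline, so one might expect him to go on copying for many multiples of his horizon.

Theorem 1 rules this out. Within a few horizons, the posterior probability of the commitment type becomes exponentially small in $1/(1-\delta)$. The argument has two parts.

1. *A reputation is worth strictly more than the commitment payoff.* Cheating with a small probability $\eta$ yields a gain of order $\eta$ and a reputational cost of order $\eta^2$.
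2. *This premium must be paid out.* The player collects it only by departing from the commitment action, and departures generate evidence about his type.

An unpaid premium accrues interest. Since payoffs are bounded, it cannot remain unpaid for long.

Theorem 2 identifies the best way to delay. Suppose the limiting equilibrium premia form an interval $[a,b]$. Then the largest probability with which the two types pool for $s/(1-\delta)$ periods converges to
$$\min\Big\{1,\ \big(\tfrac ba\,e^{-s}\big)^{a/(b-a)}\Big\}.$$
We construct equilibria of the seller's game in which this probability is at least $\min\{1,2e^{-s}\}$ in the limit. Both the time scale and the exponential form of the tail in Theorem 1 are therefore sharp.

Theorem 3 concerns what follows the collapse. For every discount factor, the posterior decays exponentially almost surely. When the commitment payoff exceeds the standard complete-information bound, the rate is bounded below independently of patience.

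— *Related Work*: The closest papers are CMS and Cripps, Mailath, and Samuelson (2007), which shows that disappearance is uniform across equilibria for a given discount factor. Neither bounds the date of disappearance in terms of $\delta$, and we know of no earlier bound of this kind for general games. Our payoff estimate adapts the relative-entropy method of Gossner (2011). Section 6.1 gives further connections.

— *Outline*: Section 2 sets up the game. Section 3 proves collapse, Section 4 studies how to postpone it, and Section 5 treats the long run. Section 6 concludes. Proofs are in Appendix A and extensions in Appendix B.

## 2. Framework

### 2.1 Stage game

**Actions and payoffs.** A long-run player 1 faces a new short-run player 2 in each period $t=0,1,\dots$. They simultaneously choose actions $i\in I$ and $j\in J$ from finite sets. Their expected stage payoffs are $u(i,j)$ and $u_2(i,j)$. Player 1 maximizes the expectation of $(1-\delta)\sum_t\delta^tu(i_t,j_t)$. Throughout,
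$$\varepsilon:=1-\delta .$$

**Monitoring.** A public signal $y$ is drawn from a finite set with probability $\rho(y|i,j)$. We extend $u$, $u_2$ and $\rho$ linearly to mixed actions.

**Assumption 1.** *(a) The support of $\rho(\cdot|i,j)$ does not depend on $i$. (b) For every $\beta\in\Delta(J)$, the vectors $\rho(\cdot|i,\beta)$, $i\in I$, are linearly independent.*

The signal may record player 2's action, in which case (b) need only be checked for pure $\beta$.

### 2.2 Reputation game

**Types.** With probability $p_0\in(0,1)$, player 1 is a *commitment type* who plays $\alpha^*\in\Delta(I)$ every period. Otherwise he is the *normal type*.

**Assumption 2.** *Player 2 has a unique best reply $j^*$ to $\alpha^*$, and $\alpha^*$ is not a best reply to $j^*$.*

This is the condition used by CMS. The *commitment payoff* is $v^*:=u(\alpha^*,j^*)$.

**Histories.** Each period opens with a public uniform draw. The public history consists of past signals and all draws so far. Short-run players observe only this history. Player 1 also remembers his own actions.

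**Equilibrium.** The solution concept is Nash equilibrium. Given an equilibrium, $\mathbb P$ is the law of play when player 1 is normal, and $\mathbb E_t$ is the corresponding expectation given the period-$t$ public history. Conditional on that history:

- $p_t$ is the posterior on the commitment type, which we call the *reputation*;
- $\alpha_t$ is the normal type's expected action, and $\beta_t$ is player 2's mixed action;
- $v_t$ is the normal type's continuation payoff.

By Assumption 1(a), player 1 cannot move the public history off the equilibrium path. Hence, almost surely, continuation play is an equilibrium of the game with prior $p_t$, and $v_t$ is the most that player 1 can earn against it.

Constants depend only on the stage game and on $\alpha^*$ unless we say otherwise.

## 3. Reputational Collapse

### 3.1 Main result

We first bound the *premium* $v_t-v^*$ from below.

**Lemma 1.** *There are constants $a_0,\lambda>0$ such that, for every $\delta$, every prior and every equilibrium,*
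$$v_t-v^*\ \ge\ 2a_0-\lambda\varepsilon\log(1/p_t)\qquad\text{a.s.}$$

The premium thus stays above $a_0$ until the reputation is exponentially small. This suggests the following definition.

**Definition 1.** Given $\kappa>0$, the *collapse time* is $\tau:=\min\{t:\ p_t<e^{-\kappa/\varepsilon}\}$.

**Theorem 1 (Collapse).** *There are constants $\kappa,c,C>0$ and $\delta_0<1$ such that, for every $\delta\ge\delta_0$, every prior, every equilibrium and every $t$,*
$$\mathbb P(\tau>t)\ \le\ C\,(1-p_0)^{-C\varepsilon}\,e^{-c\,\varepsilon t}.$$

The factor involving the prior tends to one as $\delta\to1$. A better initial reputation therefore does not improve the bound for a patient player. A collapsed reputation is also very unlikely to recover.

**Corollary 1.** *Fix $p_0$ and $\eta>0$. There is $s<\infty$ such that, for all $\delta$ close to one and in every equilibrium,*
$$\mathbb P\big(p_t\le e^{-\kappa/(2\varepsilon)}\text{ for all }t\ge s/\varepsilon\big)\ \ge\ 1-\eta .$$

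The dates $t\ge s/\varepsilon$ carry a share of about $e^{-s}$ of the total discount weight. A nonvanishing part of a patient player's payoff is therefore earned after his opponents have become virtually certain that he is normal.

### 3.2 Discussion of results and assumptions

**Scope.** The commitment action may be pure or mixed, and no Markov or monotonicity restriction is imposed. Appendix B.1 allows arbitrary additional commitment types. Appendix B.2 establishes collapse under the original information structure of CMS, where player 1 does not observe his own reputation.

**Assumptions.** Both noise and a temptation to deviate are needed. With perfect monitoring, a trigger strategy supports permanent pooling in the seller's game. If $\alpha^*$ is a best reply to $j^*$, permanent pooling is an equilibrium under any monitoring.

**Depth.** The log odds move by a bounded amount each period. So in $O(1/\varepsilon)$ periods the reputation cannot fall below $e^{-O(1/\varepsilon)}$, and the depth in Theorem 1 has the best possible order.

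## 4. Prolonging a Reputation

Let $V(p,\delta)$ be the set of equilibrium premia in the game with prior $p$. Public randomization makes it an interval. Define the *pooling time*
$$T_{\rm pool}:=\min\{t:\ \alpha_t\ne\alpha^*\}.$$
Up to this date the reputation equals $p_0$. For $0<a<b$, let
$$\Phi_{a,b}(s):=\min\Big\{1,\ \big(\tfrac ba\,e^{-s}\big)^{a/(b-a)}\Big\}.$$

**Theorem 2 (Survival law).** *Fix $p_0$, $s>0$, $0<a<b$ and a sequence $\delta\to1$.*

1. *Let $\Pi\subset(0,1)$ be compact, and suppose $V(p,\delta)\subseteq[a-o(1),\,b+o(1)]$ uniformly in $p\in\Pi$. Take any equilibria and any public stopping times $T$ such that $p_t\in\Pi$ for all $t\le T$. Then $\limsup\mathbb P(T\ge s/\varepsilon)\le\Phi_{a,b}(s)$.*
2. *Suppose $V(p_0,\delta)\supseteq[a+o(1),\,b-o(1)]$. Then there are equilibria with $\liminf\mathbb P(T_{\rm pool}\ge s/\varepsilon)\ge\Phi_{a,b}(s)$.*

Part 1 covers equilibria in which the reputation drifts, as well as those in which it stands still. For exact pooling, the two parts match.

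**Corollary 2.** *Suppose the endpoints of $V(p_0,\delta)$ converge to $a\le b$, as they always do along a subsequence. Then $a>0$, and for every $s>0$,*
$$\sup_{\text{equilibria}}\mathbb P(T_{\rm pool}\ge s/\varepsilon)\ \longrightarrow\ \begin{cases}\Phi_{a,b}(s)&\text{if }a<b,\\ 0&\text{if }a=b.\end{cases}$$

The optimal scheme has two phases. In the first, the premium is held near $a$. The interest on it is paid in lottery tickets, and the prize is to stop pooling and move to the best equilibrium. In the second phase the lotteries cease, and the premium compounds from $a$ to $b$ over $\log(b/a)/\varepsilon$ periods.

Prolonged pooling therefore requires multiple equilibrium payoffs. If the limiting payoff is unique, the initial pooling phase occupies a vanishing fraction of the horizon.

### 4.1 Illustration: product choice

A seller chooses high effort $H$ or low effort $L$. He earns $1$ if the buyer trusts him and $0$ otherwise, plus $g>0$ if he chooses $L$. The buyer prefers to trust when $H$ has probability above $1/2$, prefers not to when it is below $1/2$, and is indifferent at $1/2$. The signal is good with probability $3/4$ under $H$ and $1/4$ under $L$. The commitment type plays $H$, so $v^*=1$.

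**Proposition 1.** *If $g\le1/15$ and $p_0\le1/2$, then $V(p_0,\delta)\supseteq[\,g/10+o(1),\ g/5-o(1)\,]$ as $\delta\to1$.*

By Theorem 2, the reputation can remain exactly at $p_0$ for $s/\varepsilon$ periods with limiting probability at least $\min\{1,2e^{-s}\}$. Together with Corollary 1, this gives a complete answer for this game. For any dates $t(\delta)$, as $\delta\to1$,
$$\sup_{\text{equilibria}}\mathbb E\big[p_{t(\delta)}\big]\to0\quad\Longleftrightarrow\quad(1-\delta)\,t(\delta)\to\infty .$$

## 5. Long-Run Decay

After the collapse, Lemma 1 eventually ceases to guarantee a premium. Information continues to leak for another reason. Inducing $\alpha^*$ requires continuation payoffs to fluctuate, and these fluctuations must be realized through changes in play.

Let $\bar v$ be the complete-information bound of Fudenberg and Levine (1994). It is the supremum of $u(\alpha,\beta)+\mathbb E[x(y)|\alpha,\beta]$ over all $(\alpha,\beta,x)$ such that $x\le0$, $\beta$ is a best reply to $\alpha$, and $\alpha$ maximizes $u(\cdot,\beta)+\mathbb E[x(y)|\cdot,\beta]$. It does not depend on $\delta$.

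**Theorem 3 (Exponential decay).** *There is a constant $c>0$ such that, for every $\delta\in(0,1)$, every prior and every equilibrium, $\mathbb P$-almost surely,*
$$\liminf_{t\to\infty}\ \frac1t\log\frac1{p_t}\ \ge\ c\,\max\Big\{1-\delta,\ \big((v^*-\bar v)^+\big)^2\Big\}.$$

In Section 4.1, $\bar v=1-g/2<v^*$. The seller's reputation therefore vanishes at an exponential rate that no degree of patience can bring near zero.

## 6. Concluding Remarks

### 6.1 Related literature

Mailath and Samuelson (2006) survey the theory. Limiting reputation payoffs under noisy monitoring are studied by Cripps and Faingold, and equilibrium action frequencies under perfect monitoring by Li and Pei (2021). Our subject is the path of beliefs, and Lemma 1 serves only as a tool.

Faingold and Sannikov (2011) describe belief dynamics in continuous-time reputation games. Ekmekci et al. (2022) obtain fast learning about a patient agent in a Brownian stopping game. Ekmekci, Gossner, and Wilson (2012) show that reputation effects persist when types are occasionally replaced.

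The proof of Theorem 3 uses the $\sqrt{1-\delta}$ scale of continuation-payoff fluctuations, familiar from Hörner and Takahashi (2016) and Sugaya and Wolitzky (2023). Our constructions use the promised-utility method of Abreu, Pearce, and Stacchetti (1990).

### 6.2 Conclusion

A reputation guarantees its holder a premium, and collecting the premium reveals his type. This limits the life of a reputation to the order of the discount horizon, and some equilibria attain that order.

We have not shown that the order $1-\delta$ in Theorem 3 is attained. Theorems 2 and 3 are proved only for public histories, and we do not treat long-lived uninformed players.

## Appendix A: Proofs for Main Text

### A.1 Preliminaries

Except in Appendix A.5, normalize $u$ to take values in $[0,1]$. Let $\|\cdot\|$ be the $\ell^1$ norm. Write $\rho_\alpha:=\rho(\cdot|\alpha,\beta)$, suppressing player 2's current action. All the bounds below are uniform in $\beta$.

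**Likelihood ratios.** By Assumption 1(a), there is $R\ge1$ with $\rho_{\alpha'}\le R\rho_\alpha$ for all $\alpha,\alpha'$. Hence $|\rho_{\alpha'}-\rho_\alpha|\le R\|\alpha-\alpha'\|\rho_\alpha$. By symmetry, on the common support,
$$\big|\log(\rho_{\alpha'}/\rho_\alpha)\big|\le R\|\alpha-\alpha'\|.\tag{1}$$

By Assumption 1(b) and compactness, $\|\rho_\alpha-\rho_{\alpha'}\|$ is at least a constant times $\|\alpha-\alpha'\|$. Also $\sum_y\sqrt{\rho_\alpha\rho_{\alpha'}}\le\exp(-\|\rho_\alpha-\rho_{\alpha'}\|^2/8)$. So there is $k>0$ such that, for $0<\theta\le1/2$,
$$\sum_y\rho_\alpha\Big(\frac{\rho_{\alpha'}}{\rho_\alpha}\Big)^{\theta}\le e^{-k\theta\|\alpha-\alpha'\|^2},\qquad \sum_y\rho_\alpha\log\frac{\rho_\alpha}{\rho_{\alpha'}}\ge k\|\alpha-\alpha'\|^2.\tag{2}$$
The case $\theta=1/2$ is immediate, and the other claims follow from it by Jensen's inequality.

**Beliefs.** Let $\varphi_t:=p_t\alpha^*+(1-p_t)\alpha_t$ be player 2's forecast, and let $O_t:=p_t/(1-p_t)$. Bayes' rule gives
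$$\frac{p_{t+1}}{p_t}=\frac{\rho_{\alpha^*}(y_t)}{\rho_{\varphi_t}(y_t)},\qquad\frac{O_{t+1}}{O_t}=\frac{\rho_{\alpha^*}(y_t)}{\rho_{\alpha_t}(y_t)}.\tag{3}$$
In particular, $O_t$ is a $\mathbb P$-martingale.

**Payoffs.** Put
$$X_t:=v_t-v^*,\qquad w_t:=u(\alpha_t,\beta_t)-v^*,\qquad\gamma_t:=\|\alpha_t-\alpha^*\|.$$
By Assumption 2, there is $d_0\in(0,1]$ such that $\beta_t=j^*$ whenever $\|\varphi_t-\alpha^*\|<d_0$. Since $\|\varphi_t-\alpha^*\|\le\gamma_t$, we have
$$X_t=\varepsilon w_t+\delta\,\mathbb E_tX_{t+1},\qquad|X_t|\le1,\qquad|w_t|\le\gamma_t/d_0.\tag{4}$$
Finally, fix a best reply $i^\circ$ to $j^*$, and let $g^\circ:=u(i^\circ,j^*)-v^*>0$.

### A.2 Proof of Lemma 1

Let the normal type play $\alpha^\eta:=(1-\eta)\alpha^*+\eta i^\circ$ in every period $n\ge t$, where $\eta\le1/2$. Write $d_n:=\|\varphi_n-\alpha^*\|$. By (1)–(3), the conditional mean of $\log(p_{n+1}/p_n)$ under this deviation is at least
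$$(1-\eta)kd_n^2-\eta Rd_n\ \ge\ \frac k4d_n^2-\frac{R^2\eta^2}{k}.$$

His stage payoff equals $v^*+\eta g^\circ$ if $d_n<d_0$, and it is always nonnegative. In either case it is at least $v^*+\eta g^\circ-d_n^2/d_0^2$.

Set $\lambda:=4/(kd_0^2)$. Choose $\eta>0$ with $\lambda R^2\eta/k\le g^\circ/2$, and set $a_0:=\eta g^\circ/4$. Then
$$u(\alpha^\eta,\beta_n)+\lambda\log(p_{n+1}/p_n)$$
has conditional mean at least $v^*+2a_0$ under the deviation.

Multiply by $\varepsilon\delta^{n-t}$ and sum over $n\ge t$. Because $\log p_n$ is negative and has bounded increments,
$$\sum_{n\ge t}\delta^{n-t}\log\frac{p_{n+1}}{p_n}=\log\frac1{p_t}+\varepsilon\sum_{n>t}\delta^{n-t-1}\log p_n\ \le\ \log\frac1{p_t}.$$
So the deviation earns at least $v^*+2a_0-\lambda\varepsilon\log(1/p_t)$, and $v_t$ is at least as large. ∎

### A.3 Proof of Theorem 1 and Corollary 1

Set $\kappa:=a_0/\lambda$, $K:=1/(ka_0d_0^2)$ and $\theta:=K\varepsilon$. Choose $\delta_0\ge1/2$ so that $\theta\le1/2$ for $\delta\ge\delta_0$. Let $G_t:=2-X_t\in[1,3]$.

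*Step 1: the premium grows unless the types separate.* On $\{\tau>t\}$, Lemma 1 gives $X_t\ge a_0$. By (4),
$$w_t\le\frac{\gamma_t}{d_0}\le\frac{a_0}2+\frac{\gamma_t^2}{2a_0d_0^2}.$$
Therefore, on this event,
$$\mathbb E_tG_{t+1}=G_t-\frac\varepsilon\delta(X_t-w_t)\ \le\ G_t-\frac{\varepsilon a_0}2+k\theta\gamma_t^2\ \le\ G_t\exp\Big(-\frac{\varepsilon a_0}6+k\theta\gamma_t^2\Big).\tag{5}$$

*Step 2: separation lowers the odds.* By (2) and (3),
$$\mathbb E_tO_{t+1}^\theta\le O_t^\theta e^{-k\theta\gamma_t^2}.$$

*Step 3: combining the two.* Let $M_t:=(O_t^\theta G_t)^{1/2}$. By the Cauchy–Schwarz inequality, the terms in $\gamma_t$ cancel:
$$\mathbb E_tM_{t+1}\le e^{-\varepsilon a_0/12}M_t\qquad\text{on }\{\tau>t\}.$$
Iterating,
$$\mathbb E[M_t;\ \tau>t]\le\sqrt3\,O_0^{\theta/2}e^{-\varepsilon a_0t/12}.$$
On $\{\tau>t\}$ we have $O_t\ge e^{-\kappa/\varepsilon}$, so $M_t\ge e^{-K\kappa/2}$. Hence
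$$\mathbb P(\tau>t)\le\sqrt3\,e^{K\kappa/2}(1-p_0)^{-K\varepsilon/2}\,e^{-\varepsilon a_0t/12},$$
which proves Theorem 1.

For Corollary 1, choose $s$ so that $\mathbb P(\tau>s/\varepsilon)\le\eta/2$ for all $\delta$ near one. For such $\delta$ we have $O_\tau\le2e^{-\kappa/\varepsilon}$. By the maximal inequality for nonnegative martingales, $O_t$ exceeds $e^{-\kappa/(2\varepsilon)}$ at some $t\ge\tau$ with probability at most $2e^{-\kappa/(2\varepsilon)}$. This tends to zero, and $p_t\le O_t$. ∎

### A.4 Proof of Theorem 2 and Corollary 2

**Part 1.** Since $\Phi_{a,b}(s)$ is continuous in $(a,b)$, we may assume $V(p,\delta)\subseteq[a,b]$ on $\Pi$. We may also assume $s>\log(b/a)$. Let $t:=\lfloor s/\varepsilon\rfloor$ and $r:=a/(b-a)$. Define
$$P_n:=\mathbb P(T\ge n),\quad m_n:=\mathbb E[X_n;\ T\ge n],\quad z_n:=bP_n-m_n,\quad e_n:=\varepsilon\,\mathbb E[|w_n|;\ T>n].$$
On $\{T\ge n\}$ we have $X_n\in[a,b]$. Thus $aP_n\le m_n\le bP_n$, which gives $m_n\ge rz_n\ge0$.

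*Step 1: little is paid out before $T$.* By (2) and (3),
$$k\,\mathbb E\sum_{n<T\wedge t}\gamma_n^2\le\mathbb E\log(O_0/O_{T\wedge t}).$$
The right side is bounded because $\Pi$ is compact. By (4) and Cauchy–Schwarz,
$$e:=\sum_{n<t}e_n=O(\varepsilon\sqrt t)\to0 .$$

*Step 2: promise keeping.* The event $\{T>n\}$ is known in period $n$. So (4) gives
$$\delta m_{n+1}=\mathbb E[X_n-\varepsilon w_n;\ T>n]\ \ge\ m_n-b(P_n-P_{n+1})-e_n.\tag{6}$$

*Step 3: the early periods.* Rearranging (6) gives $z_{n+1}+\varepsilon m_{n+1}\le z_n+e_n$. Hence $(1+\varepsilon r)z_{n+1}\le z_n+e_n$, and for $n\le t$,
$$z_n\le(b-a)(1+\varepsilon r)^{-n}+e .$$

*Step 4: the late periods.* Multiply (6) at date $l$ by $\delta^{l-n}$ and sum over $n\le l<t$. This yields
$$\delta^{t-n}m_t\ge m_n-b(P_n-P_t)-e.$$
Since $m_t\le bP_t$, we obtain $b(1-\delta^{t-n})P_t\le z_n+e$.

Now choose $n$ with $\varepsilon n\to s-\log(b/a)$. Then $b(1-\delta^{t-n})\to b-a$. Steps 3 and 4 give
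$$\limsup P_t\le e^{-r(s-\log(b/a))}=\Phi_{a,b}(s).$$

**Part 2.** By Assumption 1(b), there is a function $x$ with $\mathbb E[x(y)|i,j^*]=v^*-u(i,j^*)$ for all $i$.

In a *pooling period* with promised premium $X$, the players play $(\alpha^*,j^*)$, and the promise becomes $(X+\varepsilon x(y))/\delta$. Every action then gives the normal type the premium $X$. Player 2 best responds, and the posterior stays at $p_0$. To *switch* means to begin an equilibrium of the game with prior $p_0$ that delivers the current promise.

Fix $a<a''<a'<b'<b''<b$, a number $h>0$ with $a'e^h<b'$, and an integer $m\ge0$. Start with the promise $a'$ and pool, subject to two rules.

- If the promise leaves $[a'',b'']$, switch.
- At the end of each of the first $m$ blocks of $\lceil h/\varepsilon\rceil$ periods, switch if $X\notin[a',b']$. Otherwise hold a public lottery with mean $X$ between continuing at $a'$ and switching at $b'$.

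The promise moves by $O(\varepsilon)$ in a pooling period, so every switch is feasible for $\delta$ near one. Promises are bounded and kept, so this is an equilibrium.

Under $(\alpha^*,j^*)$, $x(y)$ has mean zero. Between lotteries, the discounted promise is therefore a martingale with increments $O(\varepsilon)$. By Doob's inequality, $n$ periods after starting from $a'$ the promise is $a'e^{\varepsilon n}+o(1)$ in probability, uniformly over $n=O(1/\varepsilon)$.

Consequently, pooling survives each block with limiting probability $(b'-a'e^h)/(b'-a')$. After the last block, it lasts a further $\log(b'/a')/\varepsilon$ periods with probability tending to one.

Take $m=\lceil(s-\log(b'/a'))^+/h\rceil$. As $h\to0$, the resulting lower bound on $\liminf\mathbb P(T_{\rm pool}\ge s/\varepsilon)$ tends to $\Phi_{a',b'}(s)$. Let $a'\downarrow a$ and $b'\uparrow b$, and diagonalize.

**Corollary 2.** Lemma 1 gives $a\ge2a_0$. If $a<b$, apply both parts with $\Pi=\{p_0\}$ and $T=T_{\rm pool}$. If $a=b$, apply Part 1 with an upper endpoint $b'>a$, and note that $\Phi_{a,b'}(s)\to0$ as $b'\downarrow a$. ∎

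### A.5 Proof of Proposition 1

Take $\delta$ close to one. Let $\varepsilon':=\varepsilon/\delta$ and $\mu:=2g/\log3$. Define
$$\Lambda(p):=1+\frac g5+\mu\varepsilon'\log(2p),\qquad F_+:=\max\Big\{1-\frac g2,\ \Lambda\Big\},\qquad F_-:=F_+-\frac g{10}.$$
We show that for $p\le1/2$, every $v\in[F_-(p),F_+(p)]$ is an equilibrium payoff. This implies the proposition. Note that the odds change by a factor of at most $3$ in each period.

*Step 1: excursions above one half.* Start at $p\in(1/2,3/4]$ and consider the following auxiliary game. Buyers trust while it lasts, which is optimal at posteriors of at least $1/2$. It continues when the posterior exceeds $1/2$ and stops when the posterior is below $1/2$. At exactly $1/2$, it stops with a history-dependent probability, implemented by the public draw. On stopping at posterior $p'$, which lies in $[1/4,1/2]$, the seller receives $\Psi(p')$. Here $\Psi$ is continuous, and is extended by constants outside that interval.

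This game has an equilibrium. The seller's mixed actions and the stopping probabilities, indexed by signal histories, form a compact convex set in the product topology. Posteriors are continuous on this set. Map each point to all pairs consisting of a seller strategy that is optimal after every history, given that point's posteriors and stopping probabilities, and stopping probabilities consistent with those posteriors. This correspondence has nonempty convex values and, by discounting, a closed graph. The Kakutani–Fan–Glicksberg theorem gives a fixed point.

*Step 2: a low excursion payoff.* Take $\Psi\equiv1+g/10$, and let $\ell_t$ be the normal seller's probability of $L$. By Pinsker's inequality, the log odds fall by at least $\ell_t^2/2$ in conditional expectation. The odds start at most at $3$ and stay at least at $1/3$. Summing over the periods before stopping, $\mathbb E\sum\ell_t^2\le2\log9$.

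Since $\ell-\frac1{10}\le\frac52\ell^2$, the seller's payoff is
$$1+\frac g{10}+\varepsilon g\,\mathbb E\sum\delta^t\Big(\ell_t-\frac1{10}\Big)\ \le\ 1+\frac g{10}+11g\varepsilon .$$

*Step 3: a high excursion payoff.* Take $\Psi=\Lambda$ on $[1/4,1/2]$. While $p_t\ge1/2$, buyers assign the good signal a probability $f\in[1/2,3/4]$. If the seller plays $L$, the expected change in $\log p_t$ is
$$\frac14\log\frac3{4f}+\frac34\log\frac1{4(1-f)}\ \ge\ \frac14\log3-\log2\ >\ -\frac{0.77\,g}{\mu}.$$
Also $1+g-\Lambda(p_t)\ge0.8g-O(\varepsilon)$. Hence
$$\varepsilon(1+g)+\delta\,\mathbb E[\Lambda(p_{t+1})\mid L]\ge\Lambda(p_t).$$
Always playing $L$ therefore earns at least $\Lambda(p)$, and so does the equilibrium strategy.

Both choices of $\Psi$ lie between $F_-$ and $F_+$ on $[1/4,1/2]$. A public lottery between the two auxiliary equilibria thus delivers any promise in
$$\big[\,1+g/10+11g\varepsilon,\ \Lambda(p)\,\big],\qquad p\in(1/2,3/4],\tag{7}$$
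using terminal promises between $F_-$ and $F_+$.

*Step 4: the upper endpoint.* Let $p\le1/2$ and $v=F_+(p)$. The normal seller plays $L$ with probability $1/(2(1-p))$. The buyer is then indifferent, and trusts. The posterior moves to $3p/2$ after a good signal and to $p/2$ after a bad one. Promise, respectively,
$$v+\varepsilon'\Big(v-1+\frac g2\Big)\qquad\text{and}\qquad v+\varepsilon'\Big(v-1-\frac{3g}2\Big).$$
Both actions yield exactly $v$.

If $v=1-g/2$, neither promise exceeds $v$. If $v=\Lambda(p)$, then $v-1\le g/5$, so the two increments are at most
$$0.7g\varepsilon'<\mu\varepsilon'\log\tfrac32\qquad\text{and}\qquad-1.3g\varepsilon'<\mu\varepsilon'\log\tfrac12 .$$
In both cases, each promise is at most $F_+$ at the new posterior and within $O(\varepsilon)$ of it. So it lies between $F_-$ and $F_+$, and it lies in (7) if the new posterior exceeds $1/2$.

*Step 5: the lower endpoint.* Let $p\le1/2$ and $v=F_-(p)$. The normal seller plays $L$ and the buyer does not trust. After either signal, promise $v':=v+\varepsilon'(v-g)$. Both players best respond, and the seller receives $v$.

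Because $g\le1/15$, we have $v-g\ge1-1.6g\ge13g$. The new posterior satisfies $p'\le\min\{3p,3/4\}$, so $F_-(p')\le v+2g\varepsilon'$. Hence
$$F_-(p')+11g\varepsilon\ \le\ v'\ \le\ F_-(p')+O(\varepsilon).$$
Again the promise lies between $F_-$ and $F_+$, and in (7) if $p'>1/2$.

*Step 6: conclusion.* Public lotteries between the endpoints deliver all intermediate promises. Iterating Steps 1–5 defines strategies under which beliefs obey Bayes' rule and buyers best respond. Promises are bounded and kept, and the seller has no profitable one-period deviation. These strategies form an equilibrium. ∎

### A.6 Proof of Theorem 3

By (2) and (3), the increments of $-\log O_t$ are bounded and have conditional mean at least $k\gamma_t^2$. The strong law for martingales and Jensen's inequality give
$$\liminf_t\frac1t\log\frac1{p_t}\ \ge\ k\,\underline\gamma^{\,2}\quad\text{a.s.},\qquad\text{where }\underline\gamma:=\liminf_t\frac1t\sum_{n<t}\gamma_n.\tag{8}$$
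It remains to bound $\underline\gamma$ from below in two ways.

*Step 1: a bound of order $\sqrt\varepsilon$.* Let $d_1:=\min\{d_0,g^\circ/2\}$ and $b_0:=g^\circ/(2R)$. Write $\bar x:=\mathbb E_tX_{t+1}$ and $\xi:=X_{t+1}-\bar x$.

If $\gamma_t<d_1$, deviating to $i^\circ$ gains at least $\varepsilon g^\circ/2$ today and loses at most $R\,\mathbb E_t|\xi|$ afterwards. In that case, therefore, $\mathbb E_t|\xi|\ge b_0\varepsilon$.

Let $f(x):=\sqrt{x^2+\varepsilon}$. By (4) and convexity, $f(X_t)\le\varepsilon(\sqrt\varepsilon+|w_t|)+\delta f(\bar x)$. Hence
$$\mathbb E_tf(X_{t+1})-f(X_t)\ \ge\ \big[\mathbb E_tf(\bar x+\xi)-f(\bar x)\big]+\varepsilon\big[f(\bar x)-\sqrt\varepsilon\big]-\varepsilon\gamma_t/d_1 .$$
Both brackets are nonnegative. There are three cases.

- If $|\bar x|\ge\sqrt\varepsilon$, the second term is at least $(\sqrt2-1)\varepsilon^{3/2}$.
- If $|\bar x|<\sqrt\varepsilon$ and $\gamma_t<d_1$, use $f''\ge1/(12\sqrt\varepsilon)$ on $[-2\sqrt\varepsilon,2\sqrt\varepsilon]$. It gives $f(\bar x+\xi)-f(\bar x)-f'(\bar x)\xi\ge\psi(|\xi|)$. Here $\psi(z)=z^2/(24\sqrt\varepsilon)$ for $z\le\sqrt\varepsilon$, and $\psi$ continues along its tangent thereafter. By Jensen's inequality, the first term is at least $b_0^2\varepsilon^{3/2}/24$.
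- If $\gamma_t\ge d_1$, then $\varepsilon\gamma_t/d_1\ge b_0^2\varepsilon^{3/2}/24$.

In every case,
$$\mathbb E_tf(X_{t+1})-f(X_t)\ \ge\ b_0^2\varepsilon^{3/2}/24-2\varepsilon\gamma_t/d_1 .$$
Since $f(X_t)$ is bounded, the time average of the left side tends to zero almost surely. Thus $\underline\gamma\ge d_1b_0^2\sqrt\varepsilon/48$. In particular, (8) shows that $p_t\to0$.

*Step 2: a bound independent of $\delta$.* Fix $\delta$. Let $W$ be the limit superior, as $p\to0$, of the supremum of equilibrium payoffs at prior $p$. We claim that $W\le\bar v$.

Take priors tending to zero and equilibria whose payoffs, conditional on the first public draw, tend to $W$. Along a subsequence, the first-period actions and the expected continuation payoffs converge, say to $(\alpha,\beta)$ and $v(y)$. Signals of probability zero are assigned the value $W$. The next-period posteriors tend to zero, so $v(y)\le W$.

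In the limit, $\beta$ is a best reply to $\alpha$. With $x(y):=\delta(v(y)-W)/\varepsilon\le0$, the action $\alpha$ maximizes $u(\cdot,\beta)+\mathbb E[x(y)|\cdot,\beta]$, and the maximum equals $W$. This proves the claim.

Since $p_t\to0$, it follows that $\limsup_tX_t\le\bar v-v^*$ almost surely. By (4) and the strong law for martingales, the time averages of $X_t$ and $w_t$ differ by $o(1)$. As $w_t\ge-\gamma_t/d_0$, we obtain $\underline\gamma\ge d_0(v^*-\bar v)$.

Substituting both bounds into (8) proves the theorem. ∎

## Appendix B: Extensions

### B.1 Additional commitment types

Suppose player 1 may also be one of countably many further commitment types, each with an arbitrary history-dependent strategy. Let $p_t$ still denote the posterior on the type $\alpha^*$, and let $\nu_t$ be the posterior on the normal type, with $\nu_0>0$.

**Proposition 2.** *Theorem 1 holds with $\nu_0$ in place of $1-p_0$.*

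*Proof.* The proof of Lemma 1 uses only the first identity in (3), so it is unchanged.

Let $\gamma_t':=\|\varphi_t-\alpha_t\|$. Now $|w_t|\le(\gamma_t+\gamma_t')/d_0$. With $\theta:=2K\varepsilon\le1/2$, inequality (5) holds with $\gamma_t^2+\gamma_t'^2$ in place of $\gamma_t^2$.

Each period, $p_t/\nu_t$ is multiplied by $\rho_{\alpha^*}/\rho_{\alpha_t}$, and $1/\nu_t$ is multiplied by $\rho_{\varphi_t}/\rho_{\alpha_t}$. Define
$$M_t:=\big((p_t/\nu_t)^\theta\,\nu_t^{-\theta}\,G_t\big)^{1/3}.$$
By (2) and Hölder's inequality, $\mathbb E_tM_{t+1}\le e^{-\varepsilon a_0/18}M_t$ on $\{\tau>t\}$. On that event, $M_t\ge e^{-2K\kappa/3}$. Conclude as in Appendix A.3. ∎

### B.2 Private histories

In the model of CMS, short-run players also see their predecessors' actions, while player 1 does not. The reputation $p_t$ is then player 2's private posterior. We keep Assumption 2 and replace Assumption 1 by their conditions:

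- $\rho$ has full support;
- for each $j$, the vectors $\rho(\cdot|i,j)$, $i\in I$, are linearly independent;
- for each $i$, the vectors $\rho(\cdot|i,j)$, $j\in J$, are linearly independent.

**Proposition 3.** *In this model there are constants $\kappa,c,C>0$ such that, for every prior and every $s>0$,*
$$\limsup_{\delta\to1}\ \sup_{\text{equilibria}}\ \mathbb P(\tau>s/\varepsilon)\le Ce^{-cs}.$$

*Proof.* Define $\alpha_t,\beta_t,\gamma_t,w_t$ conditional on player 2's history. Then (1)–(3) hold with her realized action in place of $\beta$, and $|w_t|\le\gamma_t/d_0$. Enlarge $R$ so that it bounds the ratio of any two values of $\rho$.

Let $T:=\lceil\log(4/a_0)/\varepsilon\rceil$, so that $\delta^T\le a_0/4$. Fix an integer $n$. Over $nT$ periods, a martingale with bounded increments has expected maximal deviation $O(\varepsilon^{-1/2})$. Write $A_t\lesssim B_t$ if $A_t\le B_t+\Delta$ for all $t\le nT$, where $\Delta\ge0$ and $\varepsilon\,\mathbb E\Delta\to0$ uniformly over equilibria.

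*Step 1: player 1 can estimate his reputation.* Let $L_t:=\log(O_0/O_t)$ and $\Gamma_t:=\sum_{l<t}\gamma_l^2$. Let $N_t$ count the periods $l<t$ with $j_l\ne j^*$. Then
$$k\Gamma_t\lesssim L_t,\qquad N_t\le\Gamma_t/d_0^2 .$$

Let $L_t^*$ be the same log likelihood ratio as $L_t$, evaluated at the realized signals but with every $j_l$ replaced by $j^*$. Player 2's action probabilities cancel from this ratio, so player 1 can compute it. Changing one $j_l$ changes each type's likelihood by a factor of at most $R$. Thus $|L_t-L_t^*|\le DN_t$, where $D:=2\log R$.

Choose $\chi$ with $\mathbb E[\chi(i,y)|i,j]=\mathbf 1\{j\ne j^*\}$, and set
$$S_t:=L_t^*+D\sum_{l<t}\chi(i_l,y_l).$$
Player 1 observes $S_t$, and the sum differs from $N_t$ by a martingale. Hence
$$L_t\lesssim S_t\lesssim D'L_t,\qquad D':=1+2D/(kd_0^2).$$

*Step 2: the premium is paid in some block.* The deviation in Lemma 1 does not depend on the history, so its payoff bound holds conditional on both players' histories. Moreover, $\log(1/p_t)\le L_t^++\log(1/p_0)$.

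Condition on player 1's history and apply Markov's inequality to the error $\Delta$. For each $t\le nT$, outside an event of probability $o(1)$, his continuation premium is at least $a_0$ whenever $\varepsilon S_t\le a_0/(2\lambda)$.

Choose $\hat u$ with $\mathbb E[\hat u(i,y)|i,j]=u(i,j)$, and define
$$W_m:=\varepsilon\sum_{l<T}\delta^l\big(\hat u(i_{mT+l},y_{mT+l})-v^*\big).$$
Player 1 observes $W_m$, and $|W_m|\le B$ for a constant $B\ge1$.

If his premium at date $mT$ is at least $a_0$, then $W_m$ has conditional mean at least $3a_0/4$. So $W_m>a_0/2$ with conditional probability at least $q:=a_0/(4B)$. The event
$$E:=\big\{\varepsilon S_{mT}\le a_0/(2\lambda)\ \text{ and }\ W_m\le a_0/2\ \text{ for all }m<n\big\}$$
therefore has probability at most $(1-q)^n+o(1)$.

*Step 3: survival implies $E$.* Choose $\tilde u$ with $\mathbb E[\tilde u(j,y)|i,j]=u(i,j)$. The terms $\hat u(i_t,y_t)-\tilde u(j_t,y_t)$ are martingale differences for the joint history. The terms $\tilde u(j_t,y_t)-u(\alpha_t,\beta_t)$ are martingale differences for player 2's history. So, up to errors that vanish in probability,
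$$W_m\ \le\ \varepsilon\sum_{l<T}|w_{mT+l}|\ \le\ d_0^{-1}\sqrt{\varepsilon T\cdot\varepsilon\Gamma_{nT}} .$$

On $\{\tau>nT\}$ we have $\varepsilon L_t\le\kappa+o(1)$ for all $t\le nT$. By Step 1, $\varepsilon\Gamma_{nT}\le\kappa/k$ and $\varepsilon S_t\le D'\kappa$, again up to vanishing errors.

Since $\varepsilon T$ is bounded, we can choose $\kappa>0$, independently of $n$ and $p_0$, so that both inequalities defining $E$ hold with slack. Then
$$\mathbb P(\tau>nT)\le(1-q)^n+o(1).$$
As $\varepsilon T\to\log(4/a_0)$, the proposition follows. ∎

## References

Abreu, D., Pearce, D., and Stacchetti, E. (1990). Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica*, 58:1041–1063.

Cripps, M. W. and Faingold, E. The value of a reputation under imperfect monitoring. Working paper.

Cripps, M. W., Mailath, G. J., and Samuelson, L. (2004). Imperfect monitoring and impermanent reputations. *Econometrica*, 72:407–432.

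Cripps, M. W., Mailath, G. J., and Samuelson, L. (2007). Disappearing private reputations in long-run relationships. *Journal of Economic Theory*, 134:287–316.

Ekmekci, M., Gorno, L., Maestri, L., Sun, J., and Wei, D. (2022). Learning from manipulable signals. *American Economic Review*, 112:3995–4040.

Ekmekci, M., Gossner, O., and Wilson, A. (2012). Impermanent types and permanent reputations. *Journal of Economic Theory*, 147:162–178.

Faingold, E. and Sannikov, Y. (2011). Reputation in continuous-time games. *Econometrica*, 79:773–876.

Fudenberg, D. and Levine, D. K. (1992). Maintaining a reputation when strategies are imperfectly observed. *Review of Economic Studies*, 59:561–579.

Fudenberg, D. and Levine, D. K. (1994). Efficiency and observability with long-run and short-run players. *Journal of Economic Theory*, 62:103–135.

Gossner, O. (2011). Simple bounds on the value of a reputation. *Econometrica*, 79:1627–1641.

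Hörner, J. and Takahashi, S. (2016). How fast do equilibrium payoff sets converge in repeated games? *Journal of Economic Theory*, 165:332–359.

Li, Y. and Pei, H. (2021). Equilibrium behaviors in repeated games. *Journal of Economic Theory*, 193:105222.

Mailath, G. J. and Samuelson, L. (2006). *Repeated Games and Reputations*. Oxford University Press.

Sugaya, T. and Wolitzky, A. (2023). Monitoring versus discounting in repeated games. *Econometrica*, 91:1727–1761.
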